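\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Second order traffic models with homogenized pressure\\ on junctions and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second order traffic models, such as the Aw--Rascle--Zhang (ARZ) system, with the junction conditions of Herty and Rascle. The incoming fluxes are in prescribed proportions, the total flux is maximal, and drivers from different roads form a mixture governed by a homogenized pressure. To our knowledge, only Riemann problems had been solved for these conditions.

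Our first result is the global existence and uniqueness of entropy solutions for measurable data of any size, away from vacuum and from standstill. It holds on every finite network if the drivers have a common free speed, and for the ARZ system with a common pressure on networks of merges.

Our second result derives the conditions at a merge from a follow-the-leader model. Both proofs use the time at which a given vehicle passes a given point. It solves a single Hamilton--Jacobi equation on the junction, in which the label of the vehicle is the evolution variable.
\end{abstract}

\tableofcontents

\section{Introduction}

This section describes the model and states the results. After a foreword, we fix the assumptions and define the junction condition. The well-posedness theorems come next, then the homogenization theorem, and last a comparison with earlier work and a plan of the paper.

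\subsection{Foreword}

In a second order traffic model each vehicle carries a type $w$, and its speed $v$ depends on $w$ and on the density $\rho$:
\begin{equation}\label{eq:arz}
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho w)+\partial_x(\rho wv)=0 .
\end{equation}
The ARZ model \cite{AR,Zh} is the case $v=w-P(\rho)$, where $P$ is called the pressure. Behind a merge, vehicles of different types alternate. Herty and Rascle \cite{HR} observed in 2006 that averaging $w$ is then not enough, and that $P$ has to be replaced by a homogenized pressure. They added a rule of flux maximization and solved the Riemann problem. As far as we know, the Cauchy problem has remained open, and so has the derivation of the junction condition from a microscopic model. These are the two questions treated here.

There are two obstacles. First, the pressure on an outgoing road changes whenever the incoming types change, so the problem does not close on a $2\times2$ system. Second, fixed proportions at a junction with three or more roads do not give an $L^1$-contraction, even with a single type of driver \cite{CFGM}. The uniqueness theory of dissipative germs \cite{AKR} is therefore unavailable.

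We take as unknown the density of vehicles of each type, which is a measure. Since the proportions are prescribed, the composition of the traffic that will enter each road can be read from the initial data, as a function of the number $\sigma$ of vehicles that have crossed the junction. What remains unknown is the time $T(\sigma,x)$ at which the label $\sigma$ passes the point $x$. It solves a convex Hamilton--Jacobi (HJ) equation whose Hamiltonians are only measurable in $\sigma$. We prove that $T$ is differentiable at almost every point of the junction. From this we deduce that a flow is an entropy solution exactly when no flow respecting the safety distances lets a vehicle pass earlier. This characterization is stable, and all our results follow from it.

The results have two limitations. We do not treat vacuum or stopped traffic. Also, for the ARZ model itself, we obtain uniqueness at every junction but existence only at merges, because fast vehicles leaving a diverge can open a vacuum in front of slow ones.

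\subsection{Standing notation and assumptions}

Let $\cJ^-$ and $\cJ^+$ be the finite nonempty sets of incoming and outgoing roads, and let $\cJ=\cJ^-\cup\cJ^+$. The road $\cR^j$ is a copy of $(-\infty,0)$ if $j\in\cJ^-$ and of $(0,\infty)$ if $j\in\cJ^+$. The junction $\cR$ is the union of the closed roads, with their origins identified.

The types form a compact metric space $W$, and we write $\la F,\phi\ra=\int_W\phi\,dF$. On road $j$, a driver of type $w$ moving at speed $k$ keeps the spacing $s^j(k,w)$. We assume, for some finite $\bar v^j>0$, that
\begin{equation}\label{hyp:s}
\begin{array}{c}
s^j \text{ and } \partial_ks^j \text{ are continuous and positive on } [0,\bar v^j)\times W,\\
s^j(\cdot,w) \text{ is strictly convex for each } w\in W.
\end{array}
\end{equation}
We set $s^j_k=s^j(k,\cdot)$ and $\dot s^j_k=\partial_ks^j(k,\cdot)$, and we fix a constant
\[
\Lambda>\max_{j\in\cJ}\max\Big\{\bar v^j,\ \max_W s^j_0/\dot s^j_0\Big\}.
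\]
Road $i\in\cJ^-$ provides the share $\beta^i$ of the total flux. A fraction $\alpha^{ji}(w)$ of its drivers of type $w$ turn into road $j\in\cJ^+$. We assume that
\begin{equation}\label{hyp:junc}
\begin{array}{c}
\beta^i>0,\quad \sum_i\beta^i=1,\quad \alpha^{ji}\in C(W;[0,1]),\quad \sum_j\alpha^{ji}=1,\\
\text{for each } j\in\cJ^+ \text{ there is } i\in\cJ^- \text{ with } \alpha^{ji}>0 \text{ on } W.
\end{array}
\end{equation}
Conditions \eqref{hyp:s} and \eqref{hyp:junc} hold everywhere below. For existence we need one of the following.
\begin{itemize}
\item[(A)] {\bf (Common free speed)} For each $j$, $\min_W s^j_k\to\infty$ as $k\to\bar v^j$.
\item[(B)] {\bf (Merge)} $\cJ^+=\{0\}$, the $\bar v^j$ are equal, and $s^0\ge s^i$ for all $i\in\cJ^-$.
\end{itemize}

Condition (A) says that all drivers would go at speed $\bar v^j$ on an empty road. The ARZ model corresponds to
\[
W=[\underline w,\overline w]\subset(0,\infty),\qquad s^j(k,w)=\frac1{(P^j)^{-1}(w-k)},\qquad \bar v^j=\underline w ,
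\]
where $P^j$ increases from $0$ to $\infty$ and is $C^2$ with $(P^j)'>0$ and $(\rho P^j)''>0$ for $\rho>0$. An example is $P^j(\rho)=\rho^\gamma$, $\gamma>0$. At a merge, (B) holds if $P^0\ge P^i$, and in particular if all roads have the same pressure.

\subsection{States, entropy pairs and the germ}

A \emph{state} on road $j$ is a nonnegative measure $F$ on $W$ such that
\begin{equation}\label{eq:state}
\la F,s^j_v\ra=1
\end{equation}
for some $v\in(0,\bar v^j)$. This $v$ is unique and is the speed of the state. The density and the first characteristic speed are
\[
\rho=F(W),\qquad \lambda=v-\frac1{\la F,\dot s^j_v\ra}.
\]
For the ARZ model and $F=\rho\delta_w$, we recover $v=w-P(\rho)$ and $\lambda=v-\rho P'(\rho)$. For $F=\rho\sum_i\beta^i\delta_{w^i}$, relation \eqref{eq:state} reads
\[
\frac1\rho=\sum_i\frac{\beta^i}{P^{-1}(w^i-v)},
\]
which is the formula defining the homogenized pressure in \cite{HR} (see also \cite[(H4)]{GHMW}). A weakly measurable field of states is called \emph{regular} if its speed stays in a compact subset of $(0,\bar v^j)$. Its density then lies between two positive constants.

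For $k\in(0,\bar v^j)$ we use the entropy pair
\[
\eta^j_k(F)=|1-\la F,s^j_k\ra|,\qquad q^j_k(F)=\sgn(v-k)\,\big(k-v\la F,s^j_k\ra\big).
\]
For the ARZ model these are the pairs of \cite{ADR}, up to a factor and a conserved quantity.

\begin{Definition}{\bf (The Herty--Rascle germ)}\label{def:germ}\\
The germ $\mathcal G$ is the set of families of states $(F^j)_{j\in\cJ}$ with the following properties.
\begin{itemize}
\item[i)] {\bf (Proportions)} There is $q$ such that $\rho^iv^i=\beta^iq$ for all $i\in\cJ^-$.
\item[ii)] {\bf (Conservation of each type)} $v^jF^j=\sum_{i\in\cJ^-}\alpha^{ji}v^iF^i$ for all $j\in\cJ^+$.
\item[iii)] {\bf (Maximal flux)} $\lambda^i\ge0$ for some $i\in\cJ^-$, or $\lambda^j\le0$ for some $j\in\cJ^+$.
\end{itemize}
\end{Definition}

To explain iii), note that traffic with the composition of $F$ and speed $k$ has flux $k\rho/\la F,s_k\ra$. The demand of $F$ is the supremum of this flux over $k\ge v$, and its supply is the supremum over $k\le v$. The flux is unimodal in $k$, and its derivative at $k=v$ has the sign of $-\lambda$. So iii) says that some incoming flux equals its demand or some outgoing flux equals its supply. Hence $q$ is the largest value allowed by demands and supplies, which is the rule of \cite{HR,GHMW}.

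\subsection{The macroscopic problem}

Given regular initial data $F_0=(F_0^j)$, we consider
\begin{equation}\label{eq:macro}
\begin{array}{lll}
(i)& \partial_t\la F^j,\phi\ra+\partial_x\big(v^j\la F^j,\phi\ra\big)=0 &\text{on }(0,\infty)\times\cR^j,\quad \phi\in C(W),\\[2pt]
(ii)& \partial_t\eta^j_k(F^j)+\partial_xq^j_k(F^j)\le0 &\text{on }(0,\infty)\times\cR^j,\quad k\in(0,\bar v^j),\\[2pt]
(iii)& (F^j(t,0))_{j\in\cJ}\in\mathcal G &\text{for a.e. }t>0,\\[2pt]
(iv)& F^j(0,\cdot)=F^j_0 &\text{on }\cR^j .
\end{array}
\end{equation}
Wherever $F^j=\rho\delta_w$, the choices $\phi=1$ and $\phi=w$ in (i) give back \eqref{eq:arz}.

\begin{Definition}{\bf (Entropy solution)}\label{def:sol}\\
An entropy solution is a family of regular fields $F=(F^j)$ which satisfies (i), (ii) and (iv) in the sense of distributions, and which has strong traces satisfying (iii). By strong traces we mean that $v^j(\cdot,x)$ and each $\la F^j(\cdot,x),\phi\ra$ have essential limits in $L^1_{loc}(0,\infty)$ as $x\to0$.
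\end{Definition}

\subsection{Main result: well-posedness}

\begin{Theorem}{\bf (Well-posedness on a junction)}\label{th:main}\\
Let $F_0$ be regular.
\begin{itemize}
\item[i)] Problem \eqref{eq:macro} has at most one entropy solution.
\item[ii)] Under (A) or (B) it has an entropy solution. Under (B), its speed never exceeds the supremum of the initial speeds.
\item[iii)] Under (A) or (B), let $F_{0,n}$ be regular data with common bounds on the speeds. If $\la F^j_{0,n},\phi\ra\to\la F^j_0,\phi\ra$ in $L^1_{loc}$ for all $j$ and all $\phi\in C(W)$, then the solutions converge in the same sense on $[0,\infty)\times\cR$.
\end{itemize}
\end{Theorem}

No smallness and no bound on the variation are required. For the ARZ model, any measurable data $(\rho_0,w_0)$ with $w_0$ bounded and $0<\inf v_0\le\sup v_0<\inf w_0$ are allowed.

A \emph{finite network} consists of finitely many oriented roads, each a segment or a half-line, whose endpoints are vertices. Each vertex is a junction as above, with its own coefficients $\alpha,\beta$. An entropy solution on the network is regular on bounded time intervals, satisfies (i), (ii), (iv) on each road, and has strong traces in the germ at each vertex.

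\begin{Theorem}{\bf (Well-posedness on a network)}\label{th:net}\\
Consider a finite network, possibly with cycles, in which each vertex satisfies (A) or (B). For all regular initial data there is a unique entropy solution, defined for all $t\ge0$.
\end{Theorem}

\subsection{Homogenization of a microscopic merge}\label{sec:micro}

Let $\cJ^+=\{0\}$, with the same law $s$ on all roads. Let $V(d,w)$ be the speed chosen at gap $d$. We assume that $V$ is bounded, vanishes for $d\le s(0,w)$, is concave and nondecreasing in $d\ge s(0,w)$, and satisfies $V(s(k,w),w)=k$. For the ARZ model, $V(d,w)=(w-P(1/d))^+$.

The vehicles are indexed by $m\in\Z$ in the order in which they cross the junction. Vehicle $m$ has type $w_m$ and starts on road $i_m$. We have $i_m=0$ and $X_m(0)\ge0$ for $m\le0$, while $i_m\in\cJ^-$ and $X_m(0)<0$ for $m\ge1$. For $m\le0$ let $\ell(m)=m-1$. For $m\ge1$ let $\ell(m)$ be the largest $m'\in[1,m)$ with $i_{m'}=i_m$, or $0$ if there is none. At scale $\ep>0$ the positions solve
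\begin{equation}\label{eq:ftl}
\dot X_m=V\Big(\frac{d_m}\ep,w_m\Big),\qquad d_m=\min\big\{X_{\ell(m)},\,X_{m-1}^+\big\}-X_m .
\end{equation}
So each driver follows the vehicle ahead on the same road, and treats the junction as a stop line until vehicle $m-1$ has crossed it. The right-hand side is bounded and Lipschitz for the $\ell^\infty$ distance, so \eqref{eq:ftl} has a unique solution. We assume that $d_m\ge\ep s(0,w_m)$ at time $0$. This persists, since a vehicle stops when equality holds.

All the data may depend on $\ep$. We assume that, for some regular $F_0$, as $\ep\to0$,
\begin{equation}\label{hyp:micro}
\begin{array}{ll}
\displaystyle\ep\sum_{i_m=j}\delta_{(X_m(0),w_m)}\to F^j_0(x)(dw)\,dx &\text{vaguely on }\R\times W,\quad j\in\cJ,\\[10pt]
\ep\,\#\{1\le m\le\sigma/\ep:\ i_m=i\}\to\beta^i\sigma &\text{for }\sigma>0,\quad i\in\cJ^- .
\end{array}
\end{equation}
The second condition holds for a zipper rule, for alternating platoons of $o(1/\ep)$ vehicles, and almost surely for an i.i.d.\ order.

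\begin{Theorem}{\bf (Homogenization of the merge)}\label{th:ftl}\\
Assume \eqref{hyp:micro} and let $F$ be the entropy solution of \eqref{eq:macro}. For each $t\ge0$ and $j\in\cJ$, the measure $\ep\sum\delta_{(X_m(t),w_m)}$, summed over the vehicles which are on road $j$ at time $t$, converges vaguely to $F^j(t,x)(dw)\,dx$.
\end{Theorem}

\subsection{Review of the literature}

The homogenization of the ARZ model on a line is due to Bagnerini and Rascle \cite{BR}. It was carried over to Riemann problems at junctions in \cite{HR,HMR}. G\"ottlich, Herty, Moutari and Weissen \cite{GHMW} consider the same rules as we do. They replace the homogenized pressure by a computable approximation, for which they give a Riemann solver and a numerical scheme.

Other junction conditions keep a fixed pressure on each road \cite{GP,HB,KCGG}. Garavello and Piccoli \cite{GP} construct solutions near stable equilibria, for conditions which do not conserve $\rho w$. Balzotti, Bianchini, Briani and Piccoli \cite{BBBP} study existence for $BV$ data by front tracking, for a solver with adaptive priorities. Our theorems do not apply to such adaptive rules. We know of no earlier existence or uniqueness theorem for the Cauchy problem with the homogenized pressure.

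On a single line, follow-the-leader limits are studied in \cite{AKMR,DFR,CGM}; see also \cite{MS} for well-posedness. The recent uniqueness theorem of Colombo, Guerra and Marcellini \cite{CGM} concerns $BV$ data and, for the ARZ model, the same range of speeds as ours. It needs no convexity. Microscopic models of a bifurcation are homogenized in \cite{FS,CF}, where the limits are first order models.

The link between fixed proportions and HJ equations on a junction was found for first order models by Imbert, Monneau and Zidani \cite{IMZ}, and developed in \cite{IM}. The correspondence between viscosity and entropy solutions for two roads is the subject of \cite{CFGM,FIM}. Passing times are one of the three representations of traffic described by Laval and Leclercq \cite{LL}, and a variational form of second order models on a road is given in \cite{LK}. A.~Briani \cite{Br} proves comparison and existence for viscosity solutions on two roads with Hamiltonians measurable in time, and discusses networks. We need a junction condition that holds almost everywhere for the traces, so we give a direct argument.

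Several of our tools are borrowed. The change of variables for weak solutions is in the spirit of Wagner \cite{Wa}. The traces are obtained by the blow-up method of Vasseur \cite{Va} and Panov \cite{Pa}; for convex HJ equations see also Monneau \cite{Mo}. We use Perron's method \cite{Is87}, Ishii's device of absorbing an $L^1$ error on the Hamiltonian into the unknown \cite{Is85}, and a perturbed test function in the sense of Evans \cite{Ev}.

\subsection{Organization of the paper}

Section \ref{sec:T} rewrites the problem in terms of passing times. Section \ref{sec:constr} proves the comparison principle and builds the solution. Theorems \ref{th:main} and \ref{th:net} are proved in Section \ref{sec:wp}, and Theorem \ref{th:ftl} in Section \ref{sec:hom}. The appendix contains two facts on HJ equations away from the junction.

\section{Passing times on a junction}\label{sec:T}

In this section $F_0$ is fixed. We define the Hamiltonians, study the HJ equation near the junction, and show that it is equivalent to \eqref{eq:macro}.

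\subsection{Labels and Hamiltonians}

The initial label of a point of $\cR$ is
\[
M_0(x)=\frac1{\beta^i}\int_x^0\rho^i_0\quad\text{on }\cR^i,\ i\in\cJ^-,\qquad
M_0(x)=-\int_0^x\rho^j_0\quad\text{on }\cR^j,\ j\in\cJ^+ .
\]
Let $X^j_0$ be the inverse of $M_0$ on road $j$. We define the composition of the label $\sigma$ by
\[
\mu^i_\sigma=\beta^i\frac{F^i_0}{\rho^i_0}(X^i_0(\sigma))\quad(\sigma>0),\qquad
\mu^j_\sigma=\begin{cases}\dfrac{F^j_0}{\rho^j_0}(X^j_0(\sigma))&(\sigma<0),\\[8pt]
\sum_{i}\alpha^{ji}\mu^i_\sigma&(\sigma>0),\end{cases}
\]
for $i\in\cJ^-$ and $j\in\cJ^+$. By \eqref{hyp:junc}, these measures have masses in $[\theta_0,1]$, where $\theta_0>0$ does not depend on $F_0$. By \eqref{eq:state},
\begin{equation}\label{eq:X0}
-(X^j_0)'(\sigma)=\la\mu^j_\sigma,s^j_k\ra\quad\text{with }k=v^j_0(X^j_0(\sigma)).
\end{equation}
In $\R\times\cR$ we set $\Omega=\{\sigma>M_0(x)\}$ and $\Gamma=\{\sigma=M_0(x)\}$. The Hamiltonians are
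\begin{equation}\label{eq:h}
h^j(p,\sigma)=p\,\la\mu^j_\sigma,s^j_{1/p}\ra,\qquad p>1/\bar v^j .
\end{equation}
With $k=1/p$ we have
\[
h^j_p=\la\mu^j_\sigma,s^j_k-k\dot s^j_k\ra,\qquad g^j:=h^j-ph^j_p=\la\mu^j_\sigma,\dot s^j_k\ra .
\]
By \eqref{hyp:s}, $h^j$ is strictly convex in $p$ and
\begin{equation}\label{eq:speeds}
|h^j_p|<\Lambda g^j,\qquad h^j_p\le\la\mu^j_\sigma,s^j_0\ra .
\end{equation}
For each compact interval $K\subset(1/\bar v^j,\infty)$, the map $\sigma\mapsto h^j(\cdot,\sigma)\in C^1(K)$ is bounded and measurable. We call $\sigma$ a \emph{Lebesgue label} if it is a Lebesgue point of all these maps. Almost every label has this property.

\begin{Definition}{\bf (Feasible functions)}\\
Let $O\subset\R\times\cR$ be open. A locally Lipschitz function $u$ on $O$ with bounded gradient is \emph{feasible} if, on each road, $u_x$ stays in a compact subset of $(1/\bar v^j,\infty)$ and
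\[
u_\sigma\ge h^j(u_x,\sigma)\quad\text{a.e.}
\]
A feasible function $T$ \emph{solves the equation on the roads} if, on each open road and for all $\kappa>1/\bar v^j$,
\begin{equation}\label{eq:HJ}
T_\sigma=h^j(T_x,\sigma)\ \text{ a.e.},\qquad
\partial_\sigma|T_x-\kappa|-\partial_x\Big[\sgn(T_x-\kappa)\big(h^j(T_x,\sigma)-h^j(\kappa,\sigma)\big)\Big]\le0 .
\end{equation}
\end{Definition}

Feasibility means that the spacing is at least the one required by the speed. The minimum of two feasible functions is feasible. By convexity, so is a locally uniform limit of feasible functions with common bounds.

\subsection{Strong traces}

\begin{Lemma}{\bf (Differentiability at the junction)}\label{lem:trace}\\
Let $T$ solve the equation on the roads in $O$. For each $j$ and a.e.\ $\sigma$ with $(\sigma,0)\in O$, there is $p^j(\sigma)$ such that, on the closed road $j$,
\begin{equation}\label{eq:diff}
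T(\tau,x)=T(\sigma,0)+h^j(p^j(\sigma),\sigma)(\tau-\sigma)+p^j(\sigma)x+o(|\tau-\sigma|+|x|).
\end{equation}
In particular $h^j(p^j(\sigma),\sigma)$ does not depend on $j$. Moreover $p^j$ is the essential limit of $T_x(\cdot,x)$ in $L^1_{loc}$ as $x\to0$.
\end{Lemma}

\begin{proof}
We treat an outgoing road and drop the index $j$; incoming roads are handled in the same way. Let the compact interval $K$ contain the values of $T_x$ in its interior.

\medskip\noindent{\bf Step 1: weak traces.}
Let $Q_\kappa(p,\sigma)=-\mathbf 1_{p>\kappa}(h(p,\sigma)-h(\kappa,\sigma))$. By \eqref{eq:HJ},
\[
\partial_\sigma(T_x-\kappa)^++\partial_xQ_\kappa(T_x,\sigma)=-m_\kappa,
\]
where $m_\kappa$ is a nonnegative measure on $\{x>0\}$. Test functions containing the factor $\min(1,x/r)$ show that $m_\kappa$ is locally finite up to $x=0$. Hence $x\mapsto\int Q_\kappa(T_x,\sigma)\zeta(\sigma)\,d\sigma$ has bounded variation for each test function $\zeta$, and $Q_\kappa(T_x(\cdot,x),\cdot)$ has an essential weak-$*$ limit $\gamma_\kappa$ as $x\to0$. For $\varphi\in C^1_c$ we get
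\begin{equation}\label{eq:green}
\iint_{x>0}(T_x-\kappa)^+\varphi_\sigma+Q_\kappa(T_x,\sigma)\varphi_x+\int\gamma_\kappa\,\varphi(\cdot,0)=\int\varphi\,dm_\kappa .
\end{equation}

Almost every $\sigma_0$ has the following properties. It is a Lebesgue label. The map $\kappa\mapsto\gamma_\kappa(\sigma_0)$ is Lipschitz on $K\cap\mathbb Q$, and thus extends to $K$. For rational $\kappa$, $\sigma_0$ is a Lebesgue point of $\gamma_\kappa$ and $m_\kappa(B_r(\sigma_0,0))=o(r)$. The last property holds because $m_\kappa$ does not charge the line $x=0$; see \cite[Section 2.9]{AFP}.

\medskip\noindent{\bf Step 2: blow-up.}
Fix such a $\sigma_0$ and let $T_r(\sigma,x)=(T(\sigma_0+r\sigma,rx)-T(\sigma_0,0))/r$. Along a subsequence $r\to0$, $T_r$ converges locally uniformly to some $T_\infty$, and $\partial_xT_r$ generates a Young measure $\nu_{\sigma,x}$. Rescaling \eqref{eq:green} gives
\begin{equation}\label{eq:green2}
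\iint_{x>0}\int\big[(p-\kappa)^+\varphi_\sigma+Q_\kappa(p,\sigma_0)\varphi_x\big]\,d\nu_{\sigma,x}(p)+\gamma_\kappa(\sigma_0)\int\varphi(\cdot,0)=0,
\end{equation}
first for rational $\kappa$ and then on $K$. We differentiate in $\kappa$ and set $\chi_\kappa=\nu_{\sigma,x}((\kappa,\infty))$. For a.e.\ $\kappa$,
\[
\iint_{x>0}\chi_\kappa\big(h_p(\kappa,\sigma_0)\varphi_x-\varphi_\sigma\big)+\partial_\kappa\gamma_\kappa(\sigma_0)\int\varphi(\cdot,0)=0 .
\]
This is a transport equation with constant coefficients and constant boundary value. Except for at most one $\kappa$ we have $h_p(\kappa,\sigma_0)\ne0$, so each characteristic line meets the boundary. Thus $\chi_\kappa=\partial_\kappa\gamma_\kappa(\sigma_0)/h_p(\kappa,\sigma_0)$ a.e. Therefore $\nu$ depends neither on $(\sigma,x)$ nor on the subsequence, and
\[
T_\infty=e\sigma+\bar px,\qquad e=\int h(p,\sigma_0)\,d\nu,\quad \bar p=\int p\,d\nu .
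\]
The Hopf--Lax formula \eqref{eq:HL} for $T_r$ passes to the limit and gives
\[
e=\max_{p\in K}\{h_p(p,\sigma_0)\bar p+g(p,\sigma_0)\}=h(\bar p,\sigma_0).
\]
By strict convexity $\nu=\delta_{\bar p}$. This proves \eqref{eq:diff} with $p(\sigma_0)=\bar p$. Moreover \eqref{eq:green2} now reads $\gamma_\kappa(\sigma_0)=Q_\kappa(p(\sigma_0),\sigma_0)$.

\medskip\noindent{\bf Step 3: strong convergence.}
Let $\nu_\sigma$ be a Young measure generated by $T_x(\cdot,x_n)$, where $x_n\to0$ avoids the null set of Step 1. For a.e.\ $\sigma$ and all $\kappa$ we have $\int Q_\kappa(p,\sigma)\,d\nu_\sigma=Q_\kappa(p(\sigma),\sigma)$. Differentiating in $\kappa$ gives $\nu_\sigma=\delta_{p(\sigma)}$, so the convergence is strong.
\end{proof}

\begin{Definition}{\bf (Solutions of the HJ problem)}\label{def:HJsol}\\
Let $T$ solve the equation on the roads in $O$. Road $j$ is \emph{limiting} at $\sigma$ if
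\[
h^j_p(p^j(\sigma),\sigma)\le0\ \text{ and } j\in\cJ^-,\qquad\text{or}\qquad h^j_p(p^j(\sigma),\sigma)\ge0\ \text{ and } j\in\cJ^+ .
\]
We call $T$ a \emph{solution} in $O$ if some road is limiting at a.e.\ $\sigma$ with $(\sigma,0)\in O$.
\end{Definition}

\subsection{The change of variables}

For $0<L\le\infty$ let $\cC_L=\{(t,x)\in(0,\infty)\times\cR:\ |x|+\Lambda t<L\}$. Definition \ref{def:sol} makes sense in $\cC_L$, where it involves $F_0$ only for $|x|<L$.

A \emph{label function} is a Lipschitz function $M$ on $\overline{\cC_L}$ such that $M(0,\cdot)=M_0$ and $M_t$, $-M_x$ have a positive lower bound. The map $(t,x)\mapsto(M(t,x),x)$ is then bi-Lipschitz from $\cC_L$ onto an open set $O\subset\Omega$, with $O=\Omega$ if $L=\infty$. The \emph{passing time} of $M$ is defined by $T(M(t,x),x)=t$. Every solution in $\Omega$ which vanishes on $\Gamma$ is a passing time, since its two derivatives lie between positive constants.

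We will use the following fact, which follows by approximating $f$ by continuous functions:
\begin{equation}\label{eq:comp}
\begin{array}{c}
\text{if } f_n\to f \text{ in } L^1_{loc} \text{ and } \Theta_n\to\Theta \text{ locally uniformly, with common}\\
\text{bi-Lipschitz bounds, then } f_n\circ\Theta_n\to f\circ\Theta \text{ in } L^1_{loc}.
\end{array}
\end{equation}

\begin{Proposition}{\bf (Entropy solutions and passing times)}\label{prop:equiv}\\
The entropy solutions in $\cC_L$ are exactly the fields
\begin{equation}\label{eq:FM}
F^j=-M_x\,\mu^j_M,\qquad v^j=-M_t/M_x,
\end{equation}
where $M$ is a label function whose passing time is a solution in $O$.
\end{Proposition}

\begin{proof}
For $\phi\in C(W)$ let $B^j_\phi(\sigma)=\int_0^\sigma\la\mu^j_\tau,\phi\ra\,d\tau$.

\medskip\noindent{\bf Step 1: an entropy solution has the form \eqref{eq:FM}.}
By \eqref{eq:macro}-(i) there is a Lipschitz function $\Phi^j_\phi$ with
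\[
\partial_x\Phi^j_\phi=-\la F^j,\phi\ra,\qquad \partial_t\Phi^j_\phi=v^j\la F^j,\phi\ra,\qquad \Phi^j_\phi(0,0)=0 .
\]
The initial condition gives $\Phi^j_\phi(0,\cdot)=B^j_\phi(M_0)$. Define $M^j$ by $B^j_1(M^j)=\Phi^j_1$. Then $M^j_t$ and $-M^j_x$ lie between positive constants, and $M^j_t+v^jM^j_x=0$. So in the coordinates $(M^j,x)$ the function $\Phi^j_\phi$ does not depend on $x$; that is, it is constant along the level curves of $M^j$. These curves have speed in $(0,\Lambda)$. Followed backward in time, they stay in $\cC_L$ until they reach $t=0$ or, on an outgoing road, $x=0$.

On incoming roads this gives $\Phi^i_\phi=B^i_\phi(M^i)$. By Definition \ref{def:germ}-i), $M^i(t,0)=\int_0^tq=:N(t)$ for every $i$. By Definition \ref{def:germ}-ii), for $j\in\cJ^+$,
\[
\Phi^j_\phi(t,0)=\sum_i\Phi^i_{\alpha^{ji}\phi}(t,0)=\sum_iB^i_{\alpha^{ji}\phi}(N(t))=B^j_\phi(N(t)).
\]
Taking $\phi=1$ gives $M^j(t,0)=N(t)$. Hence the $M^j$ form a label function, and $\Phi^j_\phi=B^j_\phi(M)$ on all roads. Differentiating gives \eqref{eq:FM}.

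\medskip\noindent{\bf Step 2: the equations on the roads.}
Let $M$ be any label function and define $F$ and $v$ by \eqref{eq:FM}. Then \eqref{eq:macro}-(i) and (iv) hold, with potentials $B^j_\phi(M)$. Since $T_\sigma=1/M_t$ and $T_x=1/v$, relation \eqref{eq:state} is equivalent to $T_\sigma=h^j(T_x,\sigma)$. Assume it, and set $\kappa=1/k$ and $Z=T-\kappa x-\int_0^\sigma h^j(\kappa,\cdot)$. Then $-kZ=x-kt+B^j_{s_k}(M)$, so that
\[
\eta^j_k\,dx-q^j_k\,dt=k\,\sgn(T_x-\kappa)\,dZ .
\]
Call this form $\omega$. Both \eqref{eq:macro}-(ii) and the inequality in \eqref{eq:HJ} state that $\int d\varphi\wedge\omega\ge0$ for all Lipschitz $\varphi\ge0$ with compact support. The change of variables is bi-Lipschitz and preserves orientation, so the two are equivalent.

\medskip\noindent{\bf Step 3: the junction.}
Suppose that $T$ solves the equation on the roads, and let $N=M(\cdot,0)$. We have $F^j=\mu^j_M/\la\mu^j_M,s^j_v\ra$. By Lemma \ref{lem:trace} and \eqref{eq:comp}, $F^j$ has strong traces. At the label $\sigma=N(t)$ they satisfy
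\[
v^j=1/p^j,\qquad v^jF^j=N'\mu^j_\sigma,\qquad \lambda^j=-h^j_p(p^j,\sigma)/g^j(p^j,\sigma).
\]
So i) and ii) of Definition \ref{def:germ} hold, and iii) holds exactly when some road is limiting.
\end{proof}

\section{Construction of the passing time}\label{sec:constr}

A feasible function $T$ in $O$ is \emph{locally minimal} if $T\le u$ for each feasible $u$ which equals $T$ outside a compact subset of $O$. We first show that the solutions are exactly the locally minimal functions (Propositions \ref{prop:comp} and \ref{prop:conv}). We then build a solution for Hamiltonians independent of $\sigma$ (Lemma \ref{lem:step}), and reach the general case by approximation (Proposition \ref{prop:exist}).

\subsection{A comparison principle}

Section \ref{sec:hom} requires a slightly larger class of competitors. We call $u$ \emph{weakly feasible} in $O$ if, locally, it is nondecreasing and left-continuous in $\sigma$ and Lipschitz in $x\in\cR$ uniformly in $\sigma$, and if
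\begin{equation}\label{eq:lin}
u_\sigma\ge h^j_p(p,\sigma)\,u_x+g^j(p,\sigma)\qquad\text{for all }p>1/\bar v^j
\end{equation}
in the sense of distributions on each open road. By convexity, feasible functions are weakly feasible.

\begin{Proposition}{\bf (No feasible flow is earlier than a solution)}\label{prop:comp}\\
Let $T\in C(\overline O)$ be a solution in $O$. Let $u$ be weakly feasible in $O$ and lower semicontinuous on $\overline O$. Let $L$ be such that
\[
\cD=\{(\sigma,x)\in\overline O:\ |x|+\Lambda T(\sigma,x)\le L\}
\]
is compact. If $T\le u$ on $\cD\setminus O$, then $T\le u$ on $\cD$. In particular, solutions are locally minimal.
\end{Proposition}

\begin{proof}
Suppose not, and let $\sigma_*$ be the smallest label in $\cD$. For small $\eta>0$, the upper semicontinuous function $Z=T-u-\eta(\sigma-\sigma_*)$ has a positive maximum $\bar c$ on $\cD$. For $c\in(0,\bar c)$, let $z_c=(\sigma_c,x_c)$ be a point of $\cD\cap\{Z\ge c\}$ with the smallest label. It belongs to $O$.

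\medskip\noindent{\bf Step 1: $x_c=0$.}
Otherwise apply \eqref{eq:HL} at $z_c$, with $\tau<\sigma_c$ close to $\sigma_c$. It gives a slope $p$ and a point $z=(\tau,y_p(\tau))$ with $T(z_c)-T(z)=\int_\tau^{\sigma_c}g^j(p,\cdot)$. By Lemma \ref{lem:curve}, $u(z_c)-u(z)$ is at least as large. So $Z(z)>Z(z_c)$. Also $z\in\cD$ by \eqref{eq:speeds}. This contradicts the choice of $\sigma_c$.

\medskip\noindent{\bf Step 2: the set $E=\{\sigma_c:\ 0<c<\bar c\}$ is not negligible.}
On each component of $\{\sigma:(\sigma,0)\in O\}$ we have
\[
Z(\sigma',0)-Z(\sigma,0)\le C(\sigma'-\sigma)\qquad\text{for }\sigma<\sigma',
\]
because $T$ is Lipschitz and $u$ is nondecreasing. If $\sigma$ is slightly less than $\sigma_c$, then $(\sigma,0)\in\cD$, so $Z(\sigma,0)<c$. It follows that $Z(z_c)=c$. The increasing map $\sigma_c\mapsto c$ is thus Lipschitz on the part of $E$ in each component. It maps $E$ onto $(0,\bar c)$, so $E$ is not negligible.

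\medskip\noindent{\bf Step 3: conclusion.}
By Step 2 we can choose a Lebesgue label $\sigma=\sigma_c$ at which \eqref{eq:diff} holds and some road $j$ is limiting. Set $p=p^j(\sigma)$, $b=h^j_p(p,\sigma)$ and $z_r=(\sigma-r,rb)$. Since road $j$ is limiting, $z_r$ lies on the closed road $j$. By \eqref{eq:diff}, and by Lemma \ref{lem:curve} applied to the segment from $z_r$ to $z_c$,
\[
T(z_c)-T(z_r)=rg^j(p,\sigma)+o(r),\qquad u(z_c)-u(z_r)\ge rg^j(p,\sigma)-o(r).
\]
Hence $Z(z_r)\ge c+\eta r-o(r)$. Since $|b|<\Lambda g^j(p,\sigma)$, we have $z_r\in\cD$ for small $r$. This again contradicts the choice of $\sigma_c$.

For the last assertion, apply the result in a relatively compact open subset of $O$, with $L$ large.
\end{proof}

\subsection{Minimal functions and stability}

\begin{Proposition}{\bf (Locally minimal functions are solutions)}\label{prop:conv}\\
If $T$ is locally minimal in $O$, then $T$ is a solution in $O$.
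\end{Proposition}

\begin{proof}
{\bf Step 1: the roads.}
We work near a point of an open road and drop the index $j$. Let $K$ be a compact interval containing the values of $T_x$. Let $\Lambda'>0$ bound $|h_p|$ on a compact interval $K'$ whose interior contains $K$. Fix a label $\tau$ slightly before the point. Let $S$ be given by Lemma \ref{lem:HL}-i), with data equal to $T(\tau,\cdot)$ near the point. It suffices to show that $T=S$ at each nearby point $(\sigma_1,x_1)$ with $r=\sigma_1-\tau>0$.

Lemma \ref{lem:curve} gives $T\ge S$ there. For the converse, consider
\[
B=\{|\sigma-\sigma_1|\le r,\ |x-x_1|\le2\Lambda'r\},\qquad G=C\big(|x-x_1|-\Lambda'(\sigma_1-\sigma)\big)^+ .
\]
For large $C$ we have $S+G\ge T$ on $\partial B$. Let $u=(1-\theta)T+\theta(S+G)$, with $\theta\in(0,1)$ so small that $u_x\in K'$. Since $G_\sigma=\Lambda'|G_x|$, convexity gives
\[
u_\sigma\ge h\big((1-\theta)T_x+\theta S_x,\sigma\big)+\Lambda'\theta|G_x|\ge h(u_x,\sigma).
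\]
So the function equal to $\min(T,u)$ in $B$ and to $T$ elsewhere is feasible. By minimality $T\le u$ in $B$. As $G(\sigma_1,x_1)=0$, we get $T\le S$ at that point.

\medskip\noindent{\bf Step 2: the junction.}
Lemma \ref{lem:trace} now applies. Let $\sigma$ be a Lebesgue label at which \eqref{eq:diff} holds on all roads, and let $e$ be the common value of the $h^j(p^j(\sigma),\sigma)$. Suppose that no road is limiting. Set $\tilde p^j=p^j(\sigma)\pm\delta$ for $j\in\cJ^\pm$. For small $\delta>0$ there is $\theta>0$ such that $h^j(\tilde p^j,\sigma)\le e-\theta$ for all $j$. Let $\omega(\tau)=\max_j|h^j(\tilde p^j,\tau)-h^j(\tilde p^j,\sigma)|$ and, on road $j$,
\[
\psi(\tau,x)=T(\sigma,0)+\tilde p^jx+e(\tau-\sigma)+\theta|\tau-\sigma|+\int_\sigma^\tau\omega .
\]
This function is feasible near $(\sigma,0)$, and
\[
\psi-T=\delta|x|+\theta|\tau-\sigma|+o(|x|+|\tau-\sigma|).
\]
For small $\eta>0$ we may therefore replace $T$ by $\min(T,\psi-\eta)$ in a small ball around $(\sigma,0)$. This contradicts minimality.
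\end{proof}

\begin{Corollary}{\bf (Stability)}\label{cor:stab}\\
Let $h_n^j$ be Hamiltonians of the form \eqref{eq:h}, with $h^j_n\to h^j$ in $L^1_{loc}(C(K))$ for every compact $K$. Let $T_n$ be corresponding solutions, defined on each compact subset of $O$ for large $n$, with slopes in fixed compact sets. If $T_n\to T$ locally uniformly in $O$, then $T$ is a solution and $\partial_xT_n\to T_x$ in $L^1_{loc}$.
\end{Corollary}

\begin{proof}
By convexity $T$ is feasible. Let $u$ be feasible and equal to $T$ outside a compact subset of an open set $O'\Subset O$. Let $\omega_n(\sigma)$ be the maximum of $|h^j_n-h^j|$ over $j$ and over the range of $u_x$, and let $\sigma_*$ be the smallest label in $\overline{O'}$. Then
\[
u_n=u+\int_{\sigma_*}^\sigma\omega_n+\max_{\overline{O'}}|T_n-T|
\]
is feasible for $h_n$, and $u_n\ge T_n$ on $\partial O'$. Proposition \ref{prop:comp} gives $T_n\le u_n$ in $O'$, so $T\le u$. By Proposition \ref{prop:conv}, $T$ is a solution. It follows that $h^j(\partial_xT_n,\sigma)$ converges weakly to $T_\sigma=h^j(T_x,\sigma)$. Strict convexity then gives the strong convergence.
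\end{proof}

\subsection{Hamiltonians independent of the label}

\begin{Lemma}{\bf (Existence and invariant intervals)}\label{lem:step}\\
Assume (A), and let $K^j_0\subset(1/\bar v^j,\infty)$ be compact. There are intervals $K^j=[a^j,b^j]$, with $K^j_0\subset K^j\subset(1/\bar v^j,\infty)$, which have the following property. Let $h^j$ be given by \eqref{eq:h}, with measures $\mu^j$ independent of $\sigma$ and of mass in $[\theta_0,1]$. Let $u_0$ be Lipschitz on $\cR$ with slopes in $K^j$. Then there is a solution $T$ in $(0,\infty)\times\cR$ with $T(0,\cdot)=u_0$ and slopes in $K^j$.

Suppose in addition that $\cJ^+=\{0\}$, that the $\bar v^j$ are equal and that $h^0\ge\sum_ih^i$. If $a>1/\bar v^0$ and $u_0'\ge a$ on all roads, then $T_x\ge a$.
\end{Lemma}

\begin{proof}
{\bf Step 1: choice of the intervals.}
By (A) and convexity, $s^j_k-k\dot s^j_k$ is negative on $W$ for $k$ near $\bar v^j$. It is positive for $k$ near $0$. So we can choose $a^i\le\min K^i_0$ for $i\in\cJ^-$ and $b^j\ge\max K^j_0$ for $j\in\cJ^+$ such that, for all admissible measures,
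\[
h^i_p(a^i)\le0,\qquad h^j_p(b^j)\ge0 .
\]
Let $H$ bound all the values $h^i(a^i)$ and $h^j(b^j)$. By (A), the Hamiltonians tend to $\infty$ at both ends of their domain, uniformly in the measures. We choose the remaining endpoints so that each $K^j$ contains $K^j_0$, and so that $h^i>H$ on $(b^i,\infty)$ and $h^j>H$ on $(1/\bar v^j,a^j)$.

\medskip\noindent{\bf Step 2: Perron's method.}
Let $C\ge\max_j\max_{K^j}h^j$, so that $\bar u=u_0+C\sigma$ is feasible. Let $\mathcal F$ be the set of feasible functions on $\R\times\cR$ which equal $\bar u$ for $\sigma\le0$ and satisfy $u_\sigma\le C$. Their slopes lie in the compact sets $\{h^j\le C\}$. Thus $\mathcal F$ is equi-Lipschitz and closed under minima and locally uniform limits, and it has a least element $T$.

Let $u$ be feasible and equal to $T$ outside a compact subset of $\{\sigma>0\}$. Translates of $u$ in $\sigma$ are feasible, so
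\[
\hat u(\sigma,x)=\inf_{r\ge0}\{u(\sigma-r,x)+Cr\}
\]
belongs to $\mathcal F$. Hence $T\le\hat u\le u$. By Proposition \ref{prop:conv}, $T$ is a solution for $\sigma>0$.

\medskip\noindent{\bf Step 3: the slopes stay in $K^j$.}
Let $e(\sigma)$ be the common value of the $h^j(p^j(\sigma))$, and let $n^j=\pm1$ for $j\in\cJ^\pm$. Suppose that $(u_0'-\kappa)^+$, respectively $(\kappa-u_0')^+$, vanishes on road $j$. By Lemma \ref{lem:HL}, the same expression with $T_x$ has bounded support in $x$, locally uniformly in $\sigma$, and tends to $0$ in $L^1$ as $\sigma\to0$. Integrating \eqref{eq:HJ} gives, respectively,
\begin{equation}\label{eq:balance}
\begin{aligned}
\frac d{d\sigma}\int_{\cR^j}(T_x-\kappa)^+&\le-n^j\,\mathbf 1_{p^j>\kappa}\,(e-h^j(\kappa)),\\
\frac d{d\sigma}\int_{\cR^j}(\kappa-T_x)^+&\le n^j\,\mathbf 1_{p^j<\kappa}\,(e-h^j(\kappa)).
\end{aligned}
\end{equation}
Now $h^j$ increases beyond $b^j$ for $j\in\cJ^+$, and $h^i$ decreases up to $a^i$ for $i\in\cJ^-$. So \eqref{eq:balance} gives $T_x\le b^j$ on outgoing roads and $T_x\ge a^i$ on incoming ones. Evaluating $e$ on a limiting road, we get $e\le H$. By Step 1, $p^i\le b^i$ and $p^j\ge a^j$. A second use of \eqref{eq:balance} gives the two remaining bounds.

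\medskip\noindent{\bf Step 4: the merge.}
Let $I=\{i\in\cJ^-:\ p^i<a\}$. Summing the second line of \eqref{eq:balance} over all roads, we see that it suffices to prove
\[
D:=\mathbf 1_{p^0<a}\,(e-h^0(a))-\sum_{i\in I}(e-h^i(a))\le0 .
\]
\noindent{\bf Case 1: $p^0\ge a$.} For $i\in I$ we have $p^i<a\le p^0$, $h^i(p^i)=e$ and $h^i(p^0)\le h^0(p^0)=e$. By convexity $h^i(a)\le e$, so $D\le0$.

\noindent{\bf Case 2: $p^0<a$ and $I\ne\emptyset$.} Then $D=(1-\#I)e+\sum_{i\in I}h^i(a)-h^0(a)\le0$.

\noindent{\bf Case 3: $p^0<a$ and $I=\emptyset$.} On a limiting road $j$ we have $h^j_p(p^j)(a-p^j)\ge0$. Hence $e\le h^j(a)\le h^0(a)$, and $D\le0$.
\end{proof}

\subsection{Measurable Hamiltonians}

\begin{Proposition}{\bf (Existence of the passing time)}\label{prop:exist}\\
Under (A) or (B) there is a solution $T$ in $\Omega$ which vanishes on $\Gamma$. Its slopes lie in compact sets which depend on $F_0$ only through the bounds on the initial speeds. Under (B), $T_x\ge1/\sup v_0$.
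\end{Proposition}

\begin{proof}
{\bf Step 1: approximate solutions under (A).}
Take the intervals $K^j$ of Lemma \ref{lem:step} for $K^j_0=[1/\sup v^j_0,1/\inf v^j_0]$. Given $\delta>0$, replace $\mu^j$ on each cell $(m\delta,(m+1)\delta)$ by its average $\mu^{j,\delta}$, and $X^j_0$ by its affine interpolant $X^{j,\delta}_0$. This defines $h^{j,\delta}$, $\Omega^\delta$ and $\Gamma^\delta$. By \eqref{eq:X0}, on each cell where $X_0^j$ is defined there is $k$ with
\[
1/k\in K^j_0,\qquad -(X^{j,\delta}_0)'=\la\mu^{j,\delta},s^j_k\ra .
\]
On this cell the affine function $A^j_m=(x-X^{j,\delta}_0(\sigma))/k$ solves the equation and vanishes on $\Gamma^\delta$.

We build $T^\delta$ cell by cell, starting on the outgoing roads with $A^j_m$ for $m=-\lceil\delta^{-2}\rceil$. At the label $m\delta$ we keep the values already obtained in $\overline{\Omega^\delta}$, and complete them by $A^j_m$ to the left of $\Gamma^\delta$. If $m<0$, we solve on the whole line for each outgoing road, using Lemma \ref{lem:HL}. If $m\ge0$, we solve on $\cR$, using Lemma \ref{lem:step}. The slopes stay in $K^j$.

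By \eqref{eq:speeds} we have $h^{j,\delta}_p<-(X^{j,\delta}_0)'$. So, within a cell, the backward characteristics from a point of $\Gamma^\delta$ stay to the left of $\Gamma^\delta$. Formula \eqref{eq:HL} then gives $T^\delta=A^j_m=0$ on $\Gamma^\delta$. In particular the data for the next cell are continuous. Inside $\Omega^\delta$, Lemma \ref{lem:HL} shows that $T^\delta_x$ is continuous in $\sigma$ with values in $L^1_{loc}$. Hence \eqref{eq:HJ} holds across the labels $m\delta$, and $T^\delta$ is a solution for $h^\delta$.

\medskip\noindent{\bf Step 2: the limit.}
The $T^\delta$ are equi-Lipschitz. A subsequence converges locally uniformly in $\Omega$ to a function $T$ which vanishes on $\Gamma$. By Corollary \ref{cor:stab}, $T$ is a solution.

\medskip\noindent{\bf Step 3: the case (B).}
Add to every $s^j$ the same convex $C^1$ function of $k$, which vanishes on a neighborhood of $[0,\sup v_0]$ and tends to $\infty$ at $\bar v^0$. The new laws satisfy (A) and (B). For $\sigma>0$ we have $\mu^0=\sum_i\mu^i$, so $h^{0,\delta}\ge\sum_ih^{i,\delta}$. By the last part of Lemma \ref{lem:step}, the solution built above satisfies $T_x\ge1/\sup v_0$. For such slopes the Hamiltonians are unchanged. For smaller $\kappa$, the inequality in \eqref{eq:HJ} follows from the equation. So $T$ is a solution for the original laws.
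\end{proof}

\section{Proof of the well-posedness}\label{sec:wp}

\subsection{Proof for a junction}

\begin{Lemma}{\bf (Uniqueness in cones)}\label{lem:cone}\\
Let $F$ be an entropy solution of \eqref{eq:macro}. Let $\tilde F$ be an entropy solution in $\cC_L$ with the same data for $|x|<L$. Then $\tilde F=F$ in $\cC_L$.
\end{Lemma}

\begin{proof}
Proposition \ref{prop:equiv} gives label functions $M$, $\tilde M$ and passing times $T$, $\tilde T$, for the same Hamiltonians. Let $O$, $\tilde O$ be the two images of $\cC_L$. We apply Proposition \ref{prop:comp} in $\tilde O$, to the solution $\tilde T$ and the feasible function $T$, with any $L'<L$. The set $\cD$ is the image of $\overline{\cC_{L'}}$, and $\cD\setminus\tilde O\subset\Gamma$. Therefore $\tilde T\le T$ in $\tilde O$, which means $M\le\tilde M$ in $\cC_L$. This implies $O\subset\tilde O$. We can then exchange the two solutions, and we obtain $M=\tilde M$.
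\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part i) is Lemma \ref{lem:cone} with $L=\infty$. Part ii) follows from Propositions \ref{prop:exist} and \ref{prop:equiv}.

For iii), the initial labels converge locally uniformly. By \eqref{eq:comp}, $\la\mu^j_n,\phi\ra\to\la\mu^j,\phi\ra$ in $L^1_{loc}$. As $\{s^j_{1/p}:\ p\in K\}$ is compact in $C(W)$, the Hamiltonians converge in $L^1_{loc}(C(K))$. By Proposition \ref{prop:exist}, the passing times $T_n$ have slopes in fixed compact sets. By Corollary \ref{cor:stab} and uniqueness, $T_n\to T$ locally uniformly and $\partial_xT_n\to T_x$ in $L^1_{loc}$. We conclude with \eqref{eq:comp} and the formula $F^j=\mu^j_M/\la\mu^j_M,s^j_v\ra$.
\end{proof}

\subsection{Proof for a network}

\begin{proof}[Proof of Theorem \ref{th:net}]
{\bf Step 1: fictitious junctions.}
An interior point of a road can be seen as a junction with one incoming and one outgoing road, and this junction satisfies (B). In a cone centered at that point, the entropy solutions on the road are the same as those of the junction problem. Indeed, the change of variables of Proposition \ref{prop:equiv} applies to both. By Propositions \ref{prop:comp} and \ref{prop:conv}, both notions then amount to local minimality of the passing time, and the feasible functions are the same in the two cases.

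\medskip\noindent{\bf Step 2: short times.}
Let $L$ be finite and at most the length of the shortest road. Choose one $\Lambda$ for all roads, and set $t_0=L/(2\Lambda)$. Consider the cones of radius $L$ centered at the vertices, and the cones of radius $L/2$ centered at the points whose distance to the vertices is at least $L/2$. They cover the network for $0<t<t_0$.

In each cone, extend the data by constant states and apply Theorem \ref{th:main}. The bounds on the speeds are uniform. On a given road, two cones meet in a cone of a fictitious junction, so the two solutions agree there by Step 1 and Lemma \ref{lem:cone}. We obtain an entropy solution on $(0,t_0)$, which is unique by the same lemma.

\medskip\noindent{\bf Step 3: iteration.}
By \eqref{eq:macro}-(i), a solution is weakly continuous in time. Bounds $k_1\le v\le k_2$ are equivalent to the linear inequalities $\la F,s_{k_1}\ra\le1\le\la F,s_{k_2}\ra$, so they hold at every time. Thus $F(t_0/2,\cdot)$ is regular and we can restart from it. The two solutions agree on their common time interval. Since $t_0$ does not depend on the data, induction gives existence and uniqueness for all times.
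\end{proof}

\section{Proof of the homogenization}\label{sec:hom}

We work in the setting of Subsection \ref{sec:micro}, and $T$ is the passing time of $F$. We show that the vehicles are asymptotically neither later nor earlier than $T$ predicts.

\subsection{Preliminaries}

For $\sigma\in(\ep(m-1),\ep m]$ and $i\in\cJ^-$, set $\mu^{0,\ep}_\sigma=\delta_{w_m}$ and $\mu^{i,\ep}_\sigma=\mathbf 1_{i_m=i}\,\delta_{w_m}$. Let $h^{j,\ep}$ be the associated Hamiltonians \eqref{eq:h}. On each road the vehicles are ordered by index as by position. So \eqref{hyp:micro} gives, locally uniformly in $\ep m$,
\begin{equation}\label{eq:init}
X_m(0)-X_0^{i_m}(\ep m)\to0,\qquad \ep(m-\ell(m))\to0 ,
\end{equation}
and consequently
\begin{equation}\label{eq:weakmu}
\mu^{j,\ep}_\sigma(dw)\,d\sigma\to\mu^j_\sigma(dw)\,d\sigma\quad\text{vaguely.}
\end{equation}

For $i\in\cJ^-$ we identify the union of the roads $i$ and $0$ with $\R$. Let $X^{[i]}_0$ equal $X^0_0$ for $\sigma\le0$ and $X^i_0$ for $\sigma\ge0$. We define $T^{[i]}$ on $\R^2$ by
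\[
T^{[i]}=T\ \text{ if }x\ge X^{[i]}_0(\sigma),\qquad T^{[i]}=\frac{x-X^{[i]}_0(\sigma)}{\inf v_0}\ \text{ otherwise.}
\]
It is Lipschitz, and it does not depend on $i$ where $\sigma\le0$ or $x\ge0$. By \eqref{eq:X0}, and since $h^0\ge h^i$,
\begin{equation}\label{eq:lines}
T^{[i]}_\sigma\ge h^0(T^{[i]}_x,\sigma)\ \text{ if }\sigma<0\text{ or }x>0,\qquad
T^{[i]}_\sigma\ge h^i(T^{[i]}_x,\sigma)\ \text{ if }\sigma>0 .
\end{equation}
Let $X^{[i]}(\cdot,\sigma)$ be the inverse of $T^{[i]}(\sigma,\cdot)$. For $m\le0$, a superscript $i_m$ below stands for any $i\in\cJ^-$.

\subsection{The vehicles are not late}

\begin{Lemma}{\bf (Lower bound on the positions)}\label{lem:late}\\
Locally uniformly in $t\ge0$ and $\ep m$, we have $X_m(t)\ge X^{[i_m]}(t,\ep m)-o(1)$.
\end{Lemma}

\begin{proof}
Fix $t^*,A_0>0$ and let $L_V$ be a Lipschitz constant of $V$ in $d$. Take $A>A_0+2L_Vt^*$ and $\delta>0$. We build a subsolution of \eqref{eq:ftl} in which the vehicles interleave slightly before the junction.

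\medskip\noindent{\bf Step 1: a corrected passing time.}
Let $\varrho$ be a smooth probability density supported in $(2\delta,3\delta)$, and let
\[
U^i(\sigma,x)=\int T^{[i]}(\sigma,x+y)\varrho(y)\,dy .
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-2\delta]$ and $\chi=1$ on $[-\delta,\infty)$. Set
\[
H^i=\chi(x)h^0+(1-\chi(x))h^i\ \text{ for }\sigma>0,\qquad H^i=h^0\ \text{ for }\sigma<0,
\]
and define $H^{i,\ep}$ likewise. By \eqref{eq:lines} and Jensen's inequality, $U^i_\sigma\ge H^i(U^i_x,\sigma,x)$. For $|\sigma|\le A$ let
\[
U^{i,\ep}(\sigma,x)=U^i(\sigma,x)+\delta(\sigma+A)+\int_{-A}^\sigma(H^{i,\ep}-H^i)\big(U^i_x(\tau,x),\tau,x\big)\,d\tau .
\]
The integral tests the measures $\mu^{j,\ep}-\mu^j$ against functions which are continuous together with their $x$-derivative. By \eqref{eq:weakmu}, the integral and its $x$-derivative tend to $0$ locally uniformly. Moreover $U^{i,\ep}$ does not depend on $i$ where $\sigma\le0$ or $x\ge-\delta$, and
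\begin{equation}\label{eq:Ueps}
U^{i,\ep}_\sigma\ge\delta+H^{i,\ep}(U^i_x,\sigma,x).
\end{equation}
For small $\ep$, $U^{i,\ep}$ is increasing in $x$ on a large fixed interval. On this interval we define $Y_m(t)$, for $|\ep m|\le A$ and $0\le t\le t^*$, by $U^{i_m,\ep}(\ep m,Y_m(t))=t$. Then
\begin{equation}\label{eq:YX}
|Y_m(t)-X^{[i_m]}(t,\ep m)|\le C_A\delta+o(1).
\end{equation}
Since $U^i\ge2\delta/\bar v^0$ on the initial curve, \eqref{eq:init} gives $Y_m(0)\le X_m(0)$ for small $\ep$.

\medskip\noindent{\bf Step 2: $Y$ is a subsolution.}
Let $m_0=-\lfloor A/\ep\rfloor$ and $m_0<m\le A/\ep$. Write $i=i_m$, $x=Y_m(t)$, $k=\dot Y_m(t)$ and $x'=x+\ep s(k,w_m)$. We have $1/k=U^i_x(\ep m,x)+o(1)$. By \eqref{eq:Ueps}, uniformly in $m$ and $t$,
\begin{align*}
U^{i,\ep}(\ep m,x)-U^{i,\ep}(\ep(m-1),x)&\ge\ep\big(\delta+s(k,w_m)/k+o(1)\big),\\
U^{i,\ep}(\ep(m-1),x')-U^{i,\ep}(\ep(m-1),x)&=\ep\big(s(k,w_m)/k+o(1)\big).
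\end{align*}
As $U^{i,\ep}$ increases in $\sigma$, we get $U^{i,\ep}(\ep m',x')\le t$ for all $m_0\le m'<m$. The choice $m'=\ell(m)$ gives $Y_{\ell(m)}(t)\ge x'$. If $x\ge-\delta$, the choice $m'=m-1$ gives $Y_{m-1}(t)\ge x'$, because $U^{i,\ep}$ does not depend on $i$ there. If $x<-\delta$, then $Y^+_{m-1}(t)\ge0\ge x'$. In all cases
\[
\dot Y_m\le V\Big(\frac{\min\{Y_{\ell(m)},Y^+_{m-1}\}-Y_m}\ep,w_m\Big).
\]

\medskip\noindent{\bf Step 3: comparison.}
The differences $z_m=Y_m-X_m$ satisfy $z_m(0)\le0$, $z_{m_0}\le C$ for some $C>0$, and
\[
\dot z_m\le\frac{L_V}\ep\big(\max\{z_{\ell(m)},z_{m-1},0\}-z_m\big)^+\qquad\text{for }m>m_0 .
\]
By induction on $m$,
\[
z_m(t)\le C\exp\big(2L_Vt/\ep+m_0-\min(m,0)\big).
\]
By the choice of $A$, the right-hand side tends to $0$ for $|\ep m|\le A_0$ and $t\le t^*$. We conclude with \eqref{eq:YX}, letting $\ep\to0$ and then $\delta\to0$.
\end{proof}

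\subsection{The vehicles are not early}

\begin{Lemma}{\bf (Upper bound on the positions)}\label{lem:early}\\
Locally uniformly in $t\ge0$ and $\ep m$, we have $X_m(t)\le X^{[i_m]}(t,\ep m)+o(1)$.
\end{Lemma}

\begin{proof}
{\bf Step 1: compactness.}
Let $u_m(x)=\inf\{t\ge0:\ X_m(t)\ge x\}$. By Lemma \ref{lem:late}, these times are locally bounded as $\ep\to0$. For $i\in\cJ^-$ let $u^{i,\ep}(\sigma,\cdot)=u_m$, where $m$ is the first index with $\ep m\ge\sigma$ and $i_m\in\{0,i\}$. For $x>0$ let $u^{0,\ep}(\sigma,x)=u_{\lceil\sigma/\ep\rceil}(x)$. Since $d_m>0$, these functions are nondecreasing in both variables. Along a subsequence they converge a.e.\ to functions $u^i$ and $u^0$. By \eqref{eq:init}, $u^i=u^0$ a.e.\ for $x>0$.

\medskip\noindent{\bf Step 2: the limits satisfy \eqref{eq:lin}.}
Fix $k=1/p\in(0,\bar v^0)$. By the concavity of $V$,
\[
d_m\ge\ep\big(s_k-k\dot s_k+\dot s_k\dot X_m\big),
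\]
where $s_k$ and $\dot s_k$ are evaluated at $w_m$. Let $\varphi\ge0$ be a test function supported in $\{\sigma>0,\ x>X^i_0(\sigma)\}\subset\R^2$; its support may cross $x=0$. Let $i_m=i$ and $\varphi_m=\varphi(\ep m,\cdot)$. For small $\ep$, vehicle $m$ crosses the whole support of $\varphi_m$ in a bounded time. Hence
\begin{align*}
\int(u_m-u_{\ell(m)})\varphi_m\,dx&=\int_0^\infty\!\!\int_{X_m(t)}^{X_{\ell(m)}(t)}\varphi_m\,dx\,dt\\
&\ge\ep\int_0^\infty\big(s_k-k\dot s_k+\dot s_k\dot X_m\big)\varphi_m(X_m)\,dt-C\ep^2\\
&=\ep\int\big(-(s_k-k\dot s_k)\,u_m\varphi_m'+\dot s_k\,\varphi_m\big)\,dx-C\ep^2 .
\end{align*}
We sum over the $m$ with $i_m=i$, by parts on the left. On the right we combine \eqref{eq:weakmu} with the strong convergence of $u^{i,\ep}$. The limit is
\[
-\iint u^i\varphi_\sigma\ge\iint\big(-h^i_p(p,\sigma)\,u^i\varphi_x+g^i(p,\sigma)\,\varphi\big),
\]
which is \eqref{eq:lin} for $u^i$ and $h^i$.

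Next let $\varphi$ be supported in the part of $\Omega$ on the open road $0$. We repeat the computation for every $m$, with $u_{m-1}$ and $X^+_{m-1}$ in place of $u_{\ell(m)}$ and $X_{\ell(m)}$. This gives \eqref{eq:lin} for $u^0$ and $h^0$.

\medskip\noindent{\bf Step 3: comparison.}
With $\varrho$ as before, define on road $j$
\[
\tilde u(\sigma,x)=\int u^j(\sigma,x+y)\varrho(y)\,dy\quad\text{in }\Omega,\qquad \tilde u=0\quad\text{on }\Gamma,
\]
taking the left-continuous version in $\sigma$. At $x=0$ only the values of $u^0$ are involved, so $\tilde u$ is well defined at the junction. It is weakly feasible by Step 2. Being nonnegative, it is lower semicontinuous up to $\Gamma$. Proposition \ref{prop:comp}, with $L$ arbitrary, gives $T\le\tilde u$ in $\Omega$.

Letting $\delta\to0$, we get $T^{[i]}\le u^i$ a.e.\ in $\R^2$. The $u^{i,\ep}$ are monotone, $T^{[i]}$ is continuous, and the subsequence was arbitrary. Therefore $u^{i,\ep}\ge T^{[i]}-o(1)$ locally uniformly, which is the claim.
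\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ftl}]
By the two lemmas, $X_m(t)-X^{[i_m]}(t,\ep m)\to0$ locally uniformly. Let $\varphi\in C_c(\cR^j\times W)$, and let $X^j(t,\cdot)$ be the inverse of $M(t,\cdot)$ on road $j$. Summing over the vehicles on road $j$, we get from \eqref{eq:weakmu} and \eqref{eq:FM}
\[
\ep\sum\varphi(X_m(t),w_m)\to\int\la\mu^j_\sigma,\varphi(X^j(t,\sigma),\cdot)\ra\,d\sigma=\int_{\cR^j}\la F^j(t,x),\varphi(x,\cdot)\ra\,dx .\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

Here $K$ is a compact interval and $\sigma\mapsto h(\cdot,\sigma)\in C^1(K)$ is bounded and measurable, with convex values. As before, $g=h-ph_p$.

\subsection{The Hopf--Lax formula for measurable Hamiltonians}

The backward characteristics from $(\sigma,x)$ are the curves $y_p(\tau)=x+\int_\tau^\sigma h_p(p,\cdot)$, $p\in K$. For $\tau<\sigma$ we consider the formula
\begin{equation}\label{eq:HL}
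T(\sigma,x)=\max_{p\in K}\Big\{T(\tau,y_p(\tau))+\int_\tau^\sigma g(p,\cdot)\Big\}.
\end{equation}
We rely on the following classical fact \cite{Da,KR}. If $h$ does not depend on $\sigma$, the Hopf--Lax formula with Lipschitz data solves the equation a.e., and its $x$-derivative is the Kruzhkov solution of the associated conservation law.

\begin{Lemma}{\bf (Hopf--Lax formula and entropy inequalities)}\label{lem:HL}
\begin{itemize}
\item[i)] Given $T(\tau,\cdot)$ on $\R$ with slopes in $K$, formula \eqref{eq:HL} defines a Lipschitz function with slopes in $K$. It satisfies \eqref{eq:HJ}, and $T_x\in C([\tau,\infty);L^1_{loc})$.
\item[ii)] Let $T$ be Lipschitz, with slopes in $K$, and satisfy \eqref{eq:HJ} in an open set of the plane. Then \eqref{eq:HL} holds whenever all the curves $y_p$ stay in this set on $[\tau,\sigma]$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf Step 1: proof of i).}
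The right-hand side of \eqref{eq:HL} equals
\[
\max_{y\in\R}\big\{T(\tau,y)+\xi_{\tau,\sigma}(x-y)\big\},\qquad \xi_{\tau,\sigma}(z)=\min_{p\in K}\Big\{pz+\int_\tau^\sigma h(p,\cdot)\Big\}.
\]
Indeed, for $y=y_p(\tau)$ the minimum is attained at $p$. Beyond the extreme characteristics, the expression does not increase as $y$ moves outward, because the data have slopes in $K$.

By convex duality, $\xi_{\tau,\sigma}$ is the sup-convolution of $\xi_{\tau,\tau'}$ and $\xi_{\tau',\sigma}$. So for $h$ piecewise constant in $\sigma$, the formula is a composition of classical Hopf--Lax formulas, and i) holds. In general we approximate $h$ in $L^1_{loc}(C^1(K))$ by its averages over small cells. The functions given by the formula converge locally uniformly. The local $L^1$-contraction gives their derivatives a common modulus of continuity in $L^1_{loc}$ with respect to $x$, and hence with respect to $\sigma$. So the derivatives converge in $C(L^1_{loc})$, and \eqref{eq:HJ} passes to the limit.

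\medskip\noindent{\bf Step 2: proof of ii).}
Let $S$ be given by i), with data $T(\tau,\cdot)$ on the base of the region between the extreme characteristics. Kruzhkov's doubling of variables \cite{Kr} applies to $T_x$ and $S_x$. Indeed the flux does not depend on $x$, and its dependence on $\sigma$ produces an error which vanishes if the mollification in $\sigma$ is removed first. It follows that the $L^1$ distance between $T_x$ and $S_x$ on the sections of the region is essentially nonincreasing. If $\tau$ is a Lebesgue point of $\sigma\mapsto T_x(\sigma,\cdot)\in L^1_{loc}$, we get $T_x=S_x$ in the region, then $T_\sigma=S_\sigma$ and $T=S$. Any other $\tau$ is reached by continuity.
\end{proof}

\subsection{Integration along curves}

\begin{Lemma}{\bf (Growth along a curve)}\label{lem:curve}\\
Let $u$ be weakly feasible in $O$. Let $y$ be a Lipschitz curve on $[\tau,\sigma]$ in the closed road $j$, with graph in $O$, and let $C_u$ bound $|u_x|$ near this graph. Then, for every $p>1/\bar v^j$,
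\[
u(\sigma,y(\sigma))-u(\tau,y(\tau))\ge\int_\tau^\sigma\Big(g^j(p,\cdot)-C_u\big|\dot y+h^j_p(p,\cdot)\big|\Big).
\]
\end{Lemma}

\begin{proof}
Let $\tilde u(\cdot,z)=u(\cdot,y(\cdot)+z)$, where $z$ is small and has the sign of the points of road $j$. Lipschitz test functions may be used in \eqref{eq:lin}. This gives $\tilde u_\sigma\ge g^j+(\dot y+h^j_p)\tilde u_z$ in the sense of distributions. Integrating, we obtain the claim for the curve $y+z$, for a.e.\ $z$ and a.e.\ pair of endpoints. The general case follows from the continuity of $\tilde u$ in $z$ and its left-continuity in $\sigma$.
\end{proof}

\end{document}
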